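\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ups}{\Upsilon}
\newcommand{\too}{\rightsquigarrow}

\begin{document}

\title[Subadditive Theorems in Reversible Environments]{Subadditive Theorems in Reversible Dynamic Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Kingman's subadditive ergodic theorem remains true in time-dependent environments with reversible dynamics, without any mixing hypothesis. We also obtain a general shape theorem in this setting, and homogenization for G-equations in reversible incompressible flows, including Gaussian flows with long-range correlations.
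\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{S1}

The usual way to show that a growth process in a random medium has an asymptotic speed is the subadditive ergodic theorem of Kingman \cite{Kin} (see also Liggett \cite{Lig}). If $X_{m,n}\ge0$ is the time the process needs to get from location $m$ to location $n$ on some line, then restarting it at an intermediate location gives $X_{m,n}\le X_{m,k}+X_{k,n}$. The theorem says that $\frac1nX_{0,n}$ converges almost surely and in $L^1$ as soon as this family is stationary and $\bbE[X_{0,1}]<\infty$. No decay of correlations is required.

When the medium itself evolves, the passage time $X^t_{m,n}$ depends on the starting time $t$, and the restart takes place at the random time $t+X^t_{m,k}$. The medium need not look typical at that moment, and convergence can fail: Bakhtin and Li \cite{BakLi} constructed a space-time stationary, weakly mixing velocity field on the line whose trajectories have no asymptotic speed. Stationarity and ergodicity do suffice for convex Hamilton-Jacobi equations with superlinear Hamiltonians \cite{KosVar,Sch}, where a delay can always be made up at a finite cost. For passage times, the available general results assume more. Jing, Souganidis, and Tran \cite{JST} required periodicity in space, and Burago, Ivanov, and Novikov \cite{BIN} a finite range of dependence in time. Zhang and Zlato\v s \cite{ZZ1}, whose work is our starting point, proved abstract time-dependent subadditive theorems and applied them to PDE in \cite{ZZ2}. Their hypothesis is uniform mixing: $|\bbP[F|E]-\bbP[F]|\le\phi(s)$ whenever the events $E$ and $F$ are separated by time $s$, with $\phi(s)\to0$ (polynomially for the almost sure result).

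Since $E$ and $F$ may involve all of space, this excludes most media that evolve by local rules. It already fails for independent spin flips on $\bbZ^d$, as one sees by conditioning all the spins in a huge box to be $+1$. It also fails for the exclusion process, and for the static media of Kingman's theorem. Locally evolving media have instead been studied by methods that need quantitative decoupling or special features of the model, as in the shape theorems of Kesten and Sidoravicius \cite{KS2} and of Reitmeier and Seiler \cite{ReiSei}, or the law of large numbers of Blondel, Hil\'ario, and Teixeira \cite{BHT}.

The purpose of this paper is to show that \emph{no mixing is needed when the dynamics of the medium is reversible}. We use reversibility only through the following property.

An \emph{environment} is a probability space $(\Omega,\calF,\bbP)$ with a group of measure-preserving bijections $\{\Ups_z\}_{z\in\bbZ\times\bbZ^d}$ and $\sigma$-algebras $\calF_t^\pm\subseteq\calF$ ($t\in\bbZ$), such that $\calF_t^-$ increases in $t$, $\calF_t^+$ decreases in $t$, and $\Ups_{(s,y)}^{-1}\calF^\pm_t=\calF^\pm_{t+s}$. These represent the past and the future of time $t$, and are understood modulo null sets. A random variable is \emph{invariant} if it is almost surely unchanged by each $\Ups_z$, and the environment is \emph{ergodic} if all such variables are constant. We call the environment \emph{reflection positive} if there is a measure-preserving involution $R$ of $\Omega$ with $R\Ups_{(t,x)}=\Ups_{(-t,x)}R$ and $R^{-1}\calF_0^+=\calF_0^-$, such that
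\begin{equation}\label{RP}
\bbE[f\cdot(f\circ R)]\ge0\qquad\text{for all real $f\in L^2(\calF_0^+)$.}
\end{equation}
A space-time stationary random field is called reflection positive if its path space is, with the usual shifts and $\sigma$-algebras, and with $R$ replacing $t$ by $-t$.

Any stationary reversible Markov process $\{\eta_t\}$ whose law is invariant under spatial translations is reflection positive, because the left side of \eqref{RP} then equals $\bbE\big[\bbE[f|\eta_0]^2\big]$. The same holds for any field whose value at time $t$ is a fixed translation-covariant function of $\eta_t$. This covers the equilibrium dynamics of symmetric exclusion and zero-range processes, Glauber and Kawasaki dynamics at any temperature, kinetically constrained models, and Ornstein-Uhlenbeck fields with arbitrarily slow modes.

Our first main result is Kingman's theorem for such environments. Hypothesis (4) below says that passage times are determined by the medium during the passage, up to a bounded lag, and (5) says that one cannot gain by starting much later.

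\begin{theorem}\label{T1}
Consider a reflection positive environment with $d=1$, and random variables $X^t_{m,n}:\Omega\to[0,\infty)$ indexed by $t\in\bbR$ and integers $m<n$. Assume that for some $C\in\bbN$ and all such $t,m,n$ we have:
\begin{enumerate}[(1)]
\item $X^t_{m,n}\le X^t_{m,k}+X_{k,n}^{t+X^t_{m,k}}$ whenever $m<k<n$;
\smallskip
\item $\bbE[X^0_{0,1}]<\infty$;
\smallskip
\item $X^t_{m,n}\circ\Ups_{(s,k)}=X^{t+s}_{m+k,n+k}$ for all $(s,k)\in\bbZ^2$;
\smallskip
\item if $t\in\bbZ$, then $X^t_{m,n}$ is $\calF^+_{t-C}$-measurable and $\{X^t_{m,n}\le s\}\in\calF^-_{t+s+C}$ for all $s\in\bbN_0$;
\smallskip
\item $X^t_{m,n}\le X^{t+s}_{m,n}+s$ for all $s\ge C$.
\end{enumerate}
Then $\frac1nX^0_{0,n}$ converges almost surely and in $L^1$ to an invariant random variable. In particular, if the environment is ergodic, then
\[
\lim_{n\to\infty}\frac{X^0_{0,n}}n=\lim_{n\to\infty}\frac{\bbE[X^0_{0,n}]}n<\infty\qquad\text{almost surely.}
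\]
\end{theorem}

{\it Remarks.} 1. In a static medium we can take $R=\Ups_{(1,0)}=\mathrm{Id}$ and $\calF_t^\pm=\calF$. We then recover Kingman's theorem for non-negative processes, with the same moment condition.
\smallskip

2. The waiting hypothesis in \cite{ZZ1} is (5) for $s$ in an interval $[C,C+c]$, which by iteration gives (5) with a larger $C$. The theorems of \cite{ZZ1} allow irreversible media and a weaker form of (3), so they are not special cases of Theorem \ref{T1}.
\smallskip

3. Symmetry of the law under time reversal cannot replace \eqref{RP}. Indeed, the example of \cite{BakLi} acquires this symmetry if one adjoins to it an independent time-reversed copy.
\smallskip

In many models one cannot wait in place, so (5) fails. A flame can be swept away by a strong current, and an infection moves with its carriers. Our second main result allows for this, needs no moments, and yields an asymptotic shape. It concerns a random relation $\too$ on space-time, where $z\too z'$ means that the process started at $z$ reaches $z'$.

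\begin{theorem}\label{T2}
Consider a reflection positive environment with $d\ge1$, and a random relation $\too$ on $\bbZ\times\bbZ^d$ with the following properties.
\begin{enumerate}[(a)]
\item It is reflexive and transitive, and $(t,x)\too(t',x')$ implies $t\le t'$.
\smallskip
\item We have $z\too z'$ for $\Ups_y\omega$ if and only if $z+y\too z'+y$ for $\omega$.
\smallskip
\item $\{(t,x)\too(t',x')\}\in\calF^+_t\cap\calF^-_{t'}$.
\smallskip
\item There is $K\in\bbN$ such that the waiting times
\[
W(z):=\min\{w\in\bbN\,|\,z\too z+(s,y)\text{ whenever }s\ge w+K|y|\}
\]
are almost surely finite and satisfy $W(z)=o(|z|)$ as $|z|\to\infty$.
\end{enumerate}
Then there is an invariant random function $\tau:\bbR^d\to[0,\infty)$, convex and positively $1$-homogeneous, such that the following holds almost surely. For each $\delta>0$ and all large enough $r$, any two points $z=(t,x)$ and $z'=(t',x')$ with $|z|,|z'|\le r$ satisfy
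\begin{equation}\label{shape}
t'-t\ge\tau(x'-x)+\delta r\quad\Longrightarrow\quad z\too z'\quad\Longrightarrow\quad t'-t\ge\tau(x'-x)-\delta r.
\end{equation}
\end{theorem}

{\it Remarks.} 1. In the ergodic case, $\tau$ is deterministic and $\{\tau\le1\}$ is the asymptotic shape. Then (d) is also necessary for \eqref{shape}, by the computation following \eqref{cone} below. So a shape exists precisely when the process grows at least linearly in the sense of (d).
\smallskip

2. By the Borel-Cantelli Lemma, (d) holds if $\bbE[W(0)^{d+1}]<\infty$.
\smallskip

Our main application is to the G-equation of turbulent combustion,
\begin{equation}\label{G}
u^\eps_t+V(\eps^{-1}t,\eps^{-1}x)\cdot\nabla u^\eps=c(\eps^{-1}t,\eps^{-1}x)|\nabla u^\eps|,\qquad u^\eps(0,\cdot)=u_0,
\end{equation}
with a random flow $V$ and a random laminar flame speed $c$. Here we write $(t,x)\too(t',x')$ if there is a Lipschitz path $\gamma:[t,t']\to\bbR^d$ from $x$ to $x'$ with $|\gamma'(s)-V(s,\gamma(s))|\le c(s,\gamma(s))$ for almost all $s$. For bounded Lipschitz coefficients, the viscosity solution to \eqref{G} is
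\begin{equation}\label{control}
u^\eps(t,x)=\sup\big\{u_0(y)\,\big|\,(0,\eps^{-1}y)\too(\eps^{-1}t,\eps^{-1}x)\big\}
\end{equation}
(see \cite{BIN,ZZ2}), and in general we take \eqref{control} as the definition of $u^\eps$.

\begin{theorem}\label{T3}
Let $(c,V)$ be a space-time stationary ergodic and reflection positive random field on $\bbR\times\bbR^d$ with continuous realizations. Assume that $c\ge1$, that $V$ is locally Lipschitz in $x$ and divergence-free, that $\bbE[|V(0,0)|^p]<\infty$ for some $p>d+1$, and that $|\bbE[V(0,0)]|<1$. Then there is a deterministic closed convex set $\calS\subseteq\bbR^d$, with $0$ in its interior, such that almost surely
\begin{equation}\label{hom}
\lim_{\eps\to0}u^\eps(t,x)=\sup_{y\in x-t\calS}u_0(y)
\end{equation}
locally uniformly on $(0,\infty)\times\bbR^d$, for all continuous $u_0\ge0$ that vanish at infinity. If $(c,V)$ is bounded, then $\calS$ is compact and \eqref{hom} holds locally uniformly on $[0,\infty)\times\bbR^d$ for all continuous $u_0$.
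\end{theorem}

{\it Remarks.} 1. For bounded steady flows, homogenization is due to Cardaliaguet and Souganidis \cite{CarSou} (see also Nolen and Novikov \cite{NolNov}). The time-dependent results in \cite{BIN,ZZ2} need uniform mixing, bounded $V$, and a deterministic smallness bound on the averages of $V$ over all large cubes. Theorem \ref{T3} needs none of these.
\smallskip

2. If $V$ is unbounded, then $\calS$ can be unbounded as well, as happens for steady Gaussian shear flows. We show in Example \ref{E1} that the standard Gaussian models of turbulence with power-law spectra have a finite turbulent flame speed, however slowly their correlations decay.
\smallskip

All three theorems rest on one observation. A front advances as time increases, while its time reversal retreats, so the two cross only once. Reflection positivity turns this count of crossings into an $L^2$ bound on the density of the environment seen from the front, and the bound is the same on all scales.
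\smallskip

{\bf Organization of the Paper and Acknowledgements.}
Section \ref{S2} contains this bound. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S3} and \ref{S4}, and Section \ref{S5} contains the proof of Theorem \ref{T3} as well as examples.

Several of our tools are borrowed. Reflection positivity comes from field theory and statistical mechanics \cite{OS,FILS}. Counting crossings of transversal families of curves is the mechanism behind interaction estimates for conservation laws \cite{Gli}, and absolute continuity of the environment seen from a moving particle is a classical route to laws of large numbers \cite{Koz}. Our covering arguments follow Katznelson and Weiss \cite{KW} and Levental \cite{Lev}, and the reduction to integer times is adapted from \cite{ZZ1}.

\section{The Environment Seen from a Front}\label{S2}

In this section we fix a reflection positive environment with $d=1$. Note that for any $d$, $J\in\bbN$, and $e\in\bbZ^d$, the shifts $\Ups_{(Jt,me)}$ and the $\sigma$-algebras $\calF^\pm_{Jt}$ of a reflection positive environment form such an environment, indexed by $(t,m)\in\bbZ^2$.

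A \emph{front of length $n$} consists of a random \emph{lifetime} $\zeta\in\bbN_0$ and a random non-decreasing function $F:\{0,\dots,\zeta-1\}\to\{0,\dots,n-1\}$ such that
\[
\{t<\zeta\ \&\ F(t)=m\}\in\calF_t^-\qquad\text{for all $t,m\in\bbN_0$}.
\]
Its \emph{age} at time $t<\zeta$ is $r(t):=t-\min\{s\,|\,F(s)=F(t)\}$. The points $p=(t,F(t))$ with $r(t)=0$ are its \emph{corners}, and we denote their set by $\Gamma$. For $p=(t,m)\in\Gamma$, let $\Delta(p)$ be the number of times at which $F$ equals $m$, so that $\sum_{p\in\Gamma}\Delta(p)=\zeta$. For an event $B$, we let
\[
N(B):=\#\{p\in\Gamma\,|\,\Ups_p\omega\in B\}.
\]

\begin{lemma}\label{L1}
For any front of length $n$ and any $\calF_0^+$-measurable $f_0,f_1,\ldots\ge0$ we have
\begin{equation}\label{key}
\bbE\Big[\sum_{t<\zeta}f_{r(t)}(\Ups_{(t,F(t))}\omega)\Big]\le\Big(8n\,\bbE[\zeta]\sum_{r\ge0}\bbE[f_r^2]\Big)^{1/2}.
\end{equation}
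In particular,
\begin{equation}\label{keyB}
\bbE[N(B)]\le\big(8n\,\bbE[\zeta]\,\bbP[B]\big)^{1/2}\qquad\text{for all $B\in\calF_0^+$.}
\end{equation}
\end{lemma}

\begin{proof}
By truncating $\zeta$ and using monotone convergence, we can assume that $\zeta$ is bounded. For $z=(t,m)\in\bbN_0^2$ let
\[
A_r(z):=\{t<\zeta\ \&\ F(t)=m\ \&\ r(t)=r\}\in\calF_t^-,\qquad g_r:=\sum_z1_{A_r(z)}\circ\Ups_{-z}.
\]
Then $g_r$ is bounded and $\calF_0^-$-measurable, and the left side of \eqref{key} equals $\sum_r\bbE[f_rg_r]$. The bilinear form $\bbE[f\cdot(f'\circ R)]$ on $L^2(\calF_0^+)$ is symmetric, and it is non-negative by \eqref{RP}. The Cauchy-Schwarz inequality for this form, applied to $f_r$ and $g_r\circ R$, gives
\[
\bbE[f_rg_r]\le\bbE[f_r\cdot(f_r\circ R)]^{1/2}\,\bbE[g_r\cdot(g_r\circ R)]^{1/2}\le\bbE[f_r^2]^{1/2}\,\bbE[g_r\cdot(g_r\circ R)]^{1/2}.
\]
It therefore suffices to show that
\begin{equation}\label{cross}
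\sum_{r\ge0}\bbE[g_r\cdot(g_r\circ R)]\le8n\,\bbE[\zeta].
\end{equation}

Expand both factors, and replace $\omega$ by $\Ups_z\omega$ in the term indexed by $z=(t,m)$ and $z'=(t',m')$. The left side of \eqref{cross} becomes
\[
\sum_{r,z,z'}\bbP\big[\omega\in A_r(z)\ \&\ \Ups_{(-t-t',\,m-m')}R\omega\in A_r(z')\big].
\]
We group the terms according to $j:=t+t'\ge0$ and $l:=m-m'\in(-n,n)$. With $\omega':=\Ups_{(-j,l)}R\omega$, the sum of one group is the expected number of $t\in\{0,\dots,j\}$ for which
\begin{equation}\label{meet}
t<\zeta(\omega),\quad j-t<\zeta(\omega'),\quad F(t,\omega)-F(j-t,\omega')=l,\quad r(t,\omega)=r(j-t,\omega').
\end{equation}
There is at most one such $t$. Indeed, $F(t,\omega)$ and $-F(j-t,\omega')$ are both non-decreasing in $t$. So if $t_1<t_2$ satisfied \eqref{meet}, both would be constant on $[t_1,t_2]$. But then $r(t,\omega)-r(j-t,\omega')$ would be strictly increasing there, a contradiction.

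Moreover, \eqref{meet} forces $2\zeta(\omega)>j$ or $2\zeta(\omega')>j$. Each group thus contributes at most $2\bbP[2\zeta>j]$, and summing over $j$ and $l$ yields \eqref{cross}. Finally, \eqref{keyB} is the case $f_0=1_B$ and $f_r=0$ for $r\ge1$.
\end{proof}

The ages in Lemma \ref{L1} allow us to control long stays using only a first moment.

\begin{lemma}\label{L2}
Let $\xi:\Omega\to\bbN$ be integrable and $\calF_0^+$-measurable, with $\xi\le1+\xi\circ\Ups_{(1,0)}$. If a front of length $n$ satisfies $\Delta(p)\le\xi(\Ups_p\omega)$ for all $p\in\Gamma$, then for any $h\in\bbN_0$ and $B\in\calF_0^+$,
\begin{gather}
\bbE[\zeta]\le32n\,\bbE[\xi],\qquad\bbE[N(B)]\le16n\big(\bbE[\xi]\,\bbP[B]\big)^{1/2},\label{2a}\\
\bbE\Big[\sum_{p\in\Gamma}(\Delta(p)-2h)_+\Big]\le32n\big(\bbE[\xi]\,\bbE[(\xi-h)_+]\big)^{1/2}.\label{2b}
\end{gather}
\end{lemma}

\begin{proof}
We can again assume that $\zeta$ is bounded. For each $p\in\Gamma$ there are at least $\frac12(\Delta(p)-2h)_+$ integers $r\ge h$ with $2r<\Delta(p)$. For each of them, the front has age $r$ at $p+(r,0)$, and
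\[
\xi(\Ups_{p+(r,0)}\omega)\ge\xi(\Ups_p\omega)-r>r.
\]
So \eqref{key}, with $f_r:=1_{\{\xi>r\}}$ for $r\ge h$ and $f_r:=0$ otherwise, gives
\[
\bbE\Big[\sum_{p\in\Gamma}(\Delta(p)-2h)_+\Big]\le2\big(8n\,\bbE[\zeta]\,\bbE[(\xi-h)_+]\big)^{1/2}.
\]
When $h=0$, the left side is $\bbE[\zeta]$, which proves the first claim. Inserting it here and in \eqref{keyB} proves the other two.
\end{proof}

\section{Integrable Passage Times}\label{S3}

We begin with an integer-valued version of Theorem \ref{T1}, from which the general case follows by rounding.

\begin{theorem}\label{T4}
Consider a reflection positive environment with $d=1$, and random variables $T^t_{m,n}:\Omega\to\bbN$ indexed by integers $t$ and $m<n$. Assume that they satisfy (1)--(4) with $C=0$, as well as
\begin{enumerate}
\item[(5')] $T^t_{m,n}\le T^{t+1}_{m,n}+1$.
\end{enumerate}
Then $\frac1nT^0_{0,n}$ converges almost surely and in $L^1$ to an invariant random variable.
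\end{theorem}

\begin{proof}
Write $T_n:=T^0_{0,n}$, $T_0:=0$, and $\xi:=T_1$, and let
\[
\tau:=\liminf_{n\to\infty}\frac{T_n}n,\qquad\bar\tau:=\limsup_{n\to\infty}\frac{T_n}n.
\]
Both are $\calF_0^+$-measurable. From (5') we get $\tau\le\tau\circ\Ups_{(1,0)}$, and the two sides have the same law, so they are almost surely equal. Then (1) gives $\tau\le\tau\circ\Ups_{(\xi,1)}=\tau\circ\Ups_{(0,1)}$, and equality follows in the same way. Hence $\tau$ is invariant, and so is $\bar\tau$.
\smallskip

{\it Step 1: convergence in $L^1$.} Fix $n$, and define a front of length $n$ by
\begin{equation}\label{front}
\zeta:=T_n,\qquad F(t):=\max\{m\le n\,|\,T_m\le t\}.
\end{equation}
Each of its corners has the form $p=(T_m,m)$, and $T_{m+1}\le T_m+\xi(\Ups_p\omega)$ by (1). So Lemma~\ref{L2} applies. In particular, $\bbE[T_n]\le32n\bbE[\xi]$, and $\tau$ is integrable by Fatou's Lemma. For $\eps>0$, the events
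\[
B_M:=\{T_l>(\tau+\eps)l\text{ for all }l=1,\dots,M\}\in\calF_0^+
\]
therefore satisfy $\bbP[B_M]\to0$ as $M\to\infty$.

Regard $(T_n,n)$ as a last corner, and move from the first corner to the last as follows. Suppose that we are at $p=(T_m,m)$. If $m\le n-M$ and $\Ups_p\omega\notin B_M$, then (1) and invariance of $\tau$ give $l\in\{1,\dots,M\}$ with $T_{m+l}\le T_m+(\tau+\eps)l$. We then move to the first corner whose location is at least $m+l$. Its time is at most $T_{m+l}$, so this move takes at most $\tau+\eps$ units of time per unit of distance. In all other cases we move to the next corner, which takes time $\Delta(p)$. There are at most $N(B_M)+M$ moves of the second kind. Hence for any $h\in\bbN$,
\begin{equation}\label{KW1}
T_n\le(\tau+\eps)n+2h\big(N(B_M)+M\big)+\sum_{p\in\Gamma}(\Delta(p)-2h)_+.
\end{equation}
(These moves depend on the future. This is harmless, because Lemma \ref{L2} is only applied to the front \eqref{front}.) From \eqref{2a} and \eqref{2b} we obtain
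\[
\limsup_{n\to\infty}\bbE\Big[\Big(\frac{T_n}n-\tau\Big)_+\Big]\le\eps+32h\big(\bbE[\xi]\,\bbP[B_M]\big)^{1/2}+32\big(\bbE[\xi]\,\bbE[(\xi-h)_+]\big)^{1/2}.
\]
Taking $M\to\infty$, then $h\to\infty$, and then $\eps\to0$ shows that the left side vanishes. Since $(\tau-\frac1nT_n)_+$ is bounded by $\tau$ and tends to $0$ almost surely, we get $\frac1nT_n\to\tau$ in $L^1$.
\smallskip

{\it Step 2: almost sure convergence.} It remains to show that $\bbE[\bar\tau]\le\bbE[\tau]$. Fix $k\in\bbN$. For $J\in\bbN$ and $L:=kJ$, consider the environment with shifts $\Ups'_{(t,m)}:=\Ups_{(Jt,Lm)}$, and let
\[
\xi':=\lceil T_L/J\rceil,\qquad t_0:=0,\qquad t_{i+1}:=t_i+\xi'(\Ups'_{(t_i,i)}\omega).
\]
By (4) we have $\{t_i=s\}\in\calF^-_{Js}$. So for each $n$, the points $(t_i,i)$ with $0\le i<n$ are the corners of a front in this environment, with length $n$ and lifetime $t_n$. By (5'), Lemma~\ref{L2} applies to it with $\xi'$. With $B:=\{\xi'>k\tau+2\}\in\calF_0^+$, we have
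\[
t_n\le(k\tau+2)n+2hN(B)+\sum_{p\in\Gamma}(\Delta(p)-2h)_+.
\]
Step 1 shows that $T_L/J\to k\tau$ in $L^1$ as $J\to\infty$. Thus the variables $\xi'$ are uniformly integrable in $J$, and $\bbP[B]\to0$. By Lemma \ref{L2}, we can choose first $h$ and then $J$ so that
\begin{equation}\label{up}
\bbE[t_n]\le(k\bbE[\tau]+3)n\qquad\text{for all $n\in\bbN$.}
\end{equation}

Next we claim that almost surely
\begin{equation}\label{dom}
\limsup_{i\to\infty}\frac{t_i}i\ge k\bar\tau.
\end{equation}
Indeed, (1) and (5') give $T_{iL}\le Jt_i$. Let $A>0$ be rational, let $u_i:=J\lceil Ai\rceil$, and let $Y:=\max_{0\le l<L}T_l$. If $t_i\le Ai$, then (1) and (5') yield
\[
T_{iL+l}\le u_i+Y\circ\Ups_{(u_i,iL)}\qquad\text{for $0\le l<L$.}
\]
Since $Y$ is integrable, the last term is almost surely $o(i)$ by the Borel-Cantelli Lemma. So $\limsup_it_i/i<A$ implies $\bar\tau\le A/k$, which proves \eqref{dom}.

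Now fix $A>0$ and let $b:=\min\{(k\bar\tau-1)_+,A\}$, which is invariant. By \eqref{dom}, the events
\begin{equation}\label{BM'}
B'_M:=\{t_l<bl\text{ for all }l=1,\dots,M\}\in\calF_0^+
\end{equation}
satisfy $\bbP[B'_M]\to0$ as $M\to\infty$. Observe that $t_{i+l}-t_i=t_l(\Ups'_{(t_i,i)}\omega)$. We go from $i=0$ to $i=n$ by the following rule. If $i\le n-M$ and $\Ups'_{(t_i,i)}\omega\notin B'_M$, we move to some $i+l$ with $1\le l\le M$ and $t_{i+l}-t_i\ge bl$. Otherwise we move to $i+1$. This shows that
\begin{equation}\label{KW2}
t_n\ge b\big(n-M-N(B'_M)\big).
\end{equation}
Take expectations, use \eqref{2a} and \eqref{up}, and let $n\to\infty$ and then $M\to\infty$. We obtain $\bbE[b]\le k\bbE[\tau]+3$. Taking $A\to\infty$ gives $\bbE[\bar\tau]\le\bbE[\tau]+\frac4k$, and $k$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $t\in\bbZ$ let
\[
T^t_{m,n}:=2C+\min_{s\in\bbN_0}\big(s+\lceil X^{t+s+C}_{m,n}\rceil\big).
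\]
These variables satisfy (2), (3), (5'), and (4) with $C=0$. To check (1), let $t':=t+T^t_{m,k}$, let $s$ and $s'$ be minimizers for $T^t_{m,k}$ and $T^{t'}_{k,n}$, and let $u:=t+s+C$ and $u':=t'+s'+C$. Then $u'\ge u+X^u_{m,k}+C$, so (1) and (5) for $X$ yield $u+X^u_{m,n}\le u'+X^{u'}_{k,n}$. As $u$ and $u'$ are integers, we get
\[
t+T^t_{m,n}\le u+\lceil X^u_{m,n}\rceil+C\le u'+\lceil X^{u'}_{k,n}\rceil+C=t'+T^{t'}_{k,n},
\]
which is (1). Hence Theorem \ref{T4} applies. The claim now follows from invariance of the limit, because (5) and the definition of $T$ give
\[
T^0_{0,n}\circ\Ups_{(-C,0)}-2C-1\le X^0_{0,n}\le T^0_{0,n}.\qedhere
\]
\end{proof}

\section{Random Waiting Times}\label{S4}

In this section we prove Theorem \ref{T2}. Lemma \ref{L2} is no longer available, and we instead need to know that a front is rarely near a point with a long waiting time. This event involves the past, so \eqref{keyB} does not apply to it directly. We get around this by looking at such a point from earlier corners.

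Let $\|(t,m)\|:=|t|+|m|$. Consider a reflection positive environment with $d=1$, and an $\calF_0^+$-measurable $W:\Omega\to\bbN$ such that $W(z):=W\circ\Ups_z$ is almost surely $o(\|z\|)$. For $H,\Lambda\in\bbN$, define the random set
\[
U_H:=\{p\in\bbZ^2\,|\,\text{some $z\in\bbZ^2$ has $W(z)>H$ and $\|p-z\|\le3W(z)$}\}
\]
and the event
\[
E_{H,\Lambda}:=\{\text{some $z\in\bbN_0\times\bbZ$ has $W(z)>H$ and $\|z\|\le9\Lambda W(z)$}\}\in\calF_0^+.
\]
Almost surely only finitely many $z$ satisfy $\|z\|\le9\Lambda W(z)$, so
\begin{equation}\label{EH}
\lim_{H\to\infty}\bbP[E_{H,\Lambda}]=0\qquad\text{for each $\Lambda$.}
\end{equation}

\begin{lemma}\label{L3}
Let $A>0$, and for each $n$ let $\Gamma_n$ be the set of corners of a front with length $n$ and lifetime at most $An$. Then
\[
\limsup_{n\to\infty}\frac{\bbE[\#(\Gamma_n\cap U_H)]}n\le\frac{A+1}\Lambda+2\big(8A\,\bbP[E_{H,\Lambda}]\big)^{1/2}.
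\]
\end{lemma}

\begin{proof}
We use the one-sided maximal inequality: if $a_0,a_1,\ldots\ge0$ and $\lambda>0$, then at most $\lambda^{-1}\sum_ja_j$ indices $i$ satisfy $a_{i-l}+\dots+a_{i-1}\ge\lambda l$ for some $l\in\{1,\dots,i\}$.

List the corners as $p_0,p_1,\dots$, so that both coordinates strictly increase. Let $p_i\in U_H$, let $z$ be as in the definition of $U_H$, and let $w:=W(z)$. There are three cases.

The first is $i<6w$. Since $\|z\|\le(A+1)n+3W(z)$, we almost surely have $w=o(n)$, uniformly in $i$. The number of such $i$ is thus $o(n)$. It is also at most $n$, so its expectation is $o(n)$.

The second is $i\ge6w$ and $\|p_i-p_{i-6w}\|\ge6\Lambda w$. The maximal inequality with $a_j:=\|p_{j+1}-p_j\|$ shows that there are at most $(A+1)n/\Lambda$ such $i$.

In the remaining case, consider any $j$ with $i-6w\le j<i-3w$. The time of $p_j$ is at least $3w$ before that of $p_i$, so it is no later than that of $z$. Also, $\|z-p_j\|\le3w+6\Lambda w\le9\Lambda w$. Therefore $\Ups_{p_j}\omega\in E_{H,\Lambda}$ for at least half of the $6w$ indices $j$ preceding $i$. By the maximal inequality, there are at most $2N(E_{H,\Lambda})$ such $i$, and \eqref{keyB} finishes the proof.
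\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $T(x):=\min\{t\,|\,0\too(t,x)\}$ and $D(x):=W(T(x),x)$. Since $T(x)\le W(0)+K|x|+1$, hypothesis (d) shows that $D(x)=o(|x|)$ almost surely. Transitivity gives
\begin{equation}\label{lip}
0\too(t,x')\qquad\text{whenever }t\ge T(x)+D(x)+K|x'-x|.
\end{equation}
Fix $e\in\bbZ^d\setminus\{0\}$, write $T_n:=T(ne)$, and let $\tau$ and $\bar\tau$ be the lower and upper limits of $\frac1nT_n$. They are $\calF_0^+$-measurable and at most $K|e|$.

If $0\too y$, then transitivity and \eqref{lip} yield $\tau\le\tau\circ\Ups_y$. As these two variables have the same law,
\[
\bbE|\tau-\tau\circ\Ups_y|=2\bbE[(\tau-\tau\circ\Ups_y)_+]\le2K|e|\,\bbP[0\not\too y].
\]
Apply this with $y+(s,0)$ and with $(s,0)$ in place of $y$, and let $s\to\infty$. The triangle inequality then gives $\tau=\tau\circ\Ups_y$ almost surely. So $\tau$ is invariant, and the same holds for $\bar\tau$.

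In Steps 1 and 2 we identify $(t,me)$ with $(t,m)\in\bbZ^2$ and replace $K$ by $\lceil K|e|\rceil$. Then $\bar\tau\le K$, and
\begin{equation}\label{wait}
z\too z+(s,m)\qquad\text{whenever $m\ge0$ and $s\ge W(z)+Km$.}
\end{equation}

{\it Step 1: $\frac1nT_n\to\tau$ in probability.} Let
\[
S_m:=\min_{0\le j\le m}\big(T_j+2K(m-j)\big).
\]
Then $S_0=0$, $S_m\le T_m$, $S_{m+1}\le S_m+2K$, and $\{S_m\le t\}\in\calF_t^-$. If $j$ is a minimizer and $z:=(T_j,j)$, then \eqref{wait} gives
\[
T_j+2K(m-j)\le T_m\le T_j+W(z)+K(m-j).
\]
So $K(m-j)\le W(z)$, and hence $\|(S_m,m)-z\|\le3W(z)$. We also have $0\too(S_m+w,m)$ for all $w\ge W(z)$. It follows that $T_m-S_m=o(m)$ almost surely, and that
\begin{equation}\label{safe}
0\too(S_m+H,m)\qquad\text{whenever }(S_m,m)\notin U_H.
\end{equation}

Define a front by \eqref{front} with $S_m$ in place of $T_m$. Its corners have the form $p=(S_m,m)$ with $\Delta(p)\le2K$, and its lifetime is at most $2Kn$. For $\eps>0$ and $H\in\bbN$, the events
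\[
B_M:=\{H+T_l\circ\Ups_{(H,0)}>(\tau+\eps)l\text{ for all }l=1,\dots,M\}\in\calF_0^+
\]
satisfy $\bbP[B_M]\to0$ as $M\to\infty$. If $p=(S_m,m)\notin U_H$ and $\Ups_p\omega\notin B_M$, then \eqref{safe} gives $l\in\{1,\dots,M\}$ with $S_{m+l}\le T_{m+l}\le S_m+(\tau+\eps)l$. The argument leading to \eqref{KW1} now shows that
\[
S_n\le(\tau+\eps)n+2K\big(\#(\Gamma\cap U_H)+N(B_M)+M\big).
\]
Use \eqref{keyB}, Lemma \ref{L3}, and \eqref{EH}, letting $n$, $M$, $H$, $\Lambda$ tend to $\infty$ in this order, and then $\eps\to0$. We obtain $\bbE[(\frac1nS_n-\tau)_+]\to0$. Together with $T_n-S_n=o(n)$ and the definition of $\tau$, this proves the claim.
\smallskip

{\it Step 2: $\bar\tau=\tau$ almost surely.} Fix an integer $k\ge2$, and for $J\in\bbN$ let $L:=kJ$. We pass to the sublattice in which $(t,m)$ stands for $(Jt,Lm)$, and mark the corresponding objects by primes. Then \eqref{wait} holds for $\too'$ with $K':=kK$ and $W':=\lceil W/J\rceil$. If $W'>1$, then $W>J$ and $W'\le2W/J$, so
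\begin{equation}\label{resc}
E'_{1,\Lambda}\subseteq E_{J,2k\Lambda}.
\end{equation}
Let $B\in\calF_0^+$ be the event that $0\too'(s,1)$ fails for all integers $s\in[1,k\tau+2]$. Step 1 shows that $(T_L+D(Le))/J\to k\tau$ in probability as $J\to\infty$, so $\bbP[B]\to0$ by \eqref{lip}.

We construct points $p_i=(t_i,i)$, each called genuine or virtual, starting with the genuine point $p_0:=(0,0)$. Given $p_0,\dots,p_i$, let $z$ be the last genuine one. If $z\too'(t,i+1)$ for some $t\in(t_i,t_i+2K']$, then $t_{i+1}$ is the least such $t$, and $p_{i+1}$ is genuine. Otherwise $t_{i+1}:=t_i+2K'$, and $p_{i+1}$ is virtual. By (c), the points $p_0,\dots,p_{n-1}$ are the corners of a front in the primed environment, with length $n$ and lifetime $t_n\le2K'n$.

A virtual point has the form $p=z+j(2K',1)$, where $z$ is genuine, $j\ge1$, and $z\not\too'p$. So \eqref{wait} gives $K'j<W'(z)$, and therefore all virtual points lie in $U'_1$. If $p_i$ is genuine and $\Ups'_{p_i}\omega\notin B$, then $t_{i+1}-t_i\le k\tau+2$, because $k\tau+2\le2K'$. Hence
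\begin{equation}\label{up2}
t_n\le(k\tau+2)n+2K'\big(\#(\Gamma\cap U_1')+N(B)\big).
\end{equation}

On the other hand, all genuine points can be reached from the origin. If $p_j$ is the last genuine point among $p_0,\dots,p_i$, then $J(t_i-t_j)=2KL(i-j)$, so \eqref{wait} gives
\[
T_{iL+l}\le Jt_i+W(Jt_j,Lj)+KL=Jt_i+o(i)\qquad\text{for $0\le l<L$.}
\]
Thus \eqref{dom} holds. Let $b:=(k\bar\tau-1)_+\le K'$ and define $B'_M$ by \eqref{BM'}, so that again $\bbP[B'_M]\to0$ as $M\to\infty$. We have $t_{i+l}-t_i=t_l(\Ups'_{p_i}\omega)$ whenever $p_i$ is genuine. The argument leading to \eqref{KW2}, with a single step taken from each virtual point, therefore yields
\[
t_n\ge b\big(n-M-N(B_M')-\#(\Gamma\cap U'_1)\big).
\]
Combining this with \eqref{up2}, we find that
\[
\big(k(\bar\tau-\tau)-3\big)n\le3K'\big(\#(\Gamma\cap U_1')+N(B)+N(B'_M)+M\big).
\]
Take expectations, divide by $n$, and use \eqref{keyB}, Lemma \ref{L3}, \eqref{resc}, and \eqref{EH}. Letting $n$, $M$, $J$, $\Lambda$ tend to $\infty$ in this order gives $\bbE[\bar\tau-\tau]\le\frac3k$, and $k$ was arbitrary.
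\smallskip

{\it Step 3: proof of \eqref{shape}.} What remains follows a standard pattern (compare \cite{Ric,KRV}). We return to $\bbZ\times\bbZ^d$ and to the original $K$. The invariant limit $\tau(e):=\lim_n\frac1nT(ne)$ almost surely exists for all $e\in\bbZ^d$. By \eqref{lip}, it extends to a positively $1$-homogeneous $K$-Lipschitz function on $\bbR^d$. Approximating all directions by finitely many rational ones and using \eqref{lip} again, we get $T(x)=\tau(x)+o(|x|)$. So for any $\delta\in(0,1)$,
\[
Z:=\sup_{x\in\bbZ^d}\big(|T(x)-\tau(x)|+D(x)-\delta|x|\big)
\]
is almost surely finite. If $y=(s,v)$ satisfies $Z\circ\Ups_y\le A$, then for any $z'=(t',x')$,
\begin{equation}\label{good}
\begin{aligned}
t'-s\ge\tau(x'-v)+\delta|x'-v|+A\quad&\Longrightarrow\quad y\too z'\\
&\Longrightarrow\quad t'-s\ge\tau(x'-v)-\delta|x'-v|-A.
\end{aligned}
\end{equation}
By the multiparameter ergodic theorem, the set of these $y$ has an asymptotic density, and this density almost surely tends to $1$ as $A\to\infty$. So for some $A=A(\omega)$ and all large $r$, the set meets each ball of radius $\delta r$ centered within distance $4Kr$ of the origin.

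Given $|z|\le r$, choose such points $y^\pm$ within distance $\delta r$ of $z\pm(3K\delta r,0)$. By (d), we have $y^-\too z\too y^+$ when $r$ is large. The first implication in \eqref{good} for $y^+$ and the second for $y^-$ now give \eqref{shape}, with $\delta$ multiplied by a constant that depends only on $K$. Finally, \eqref{shape} and transitivity imply $\tau(x+x')\le\tau(x)+\tau(x')$, so $\tau$ is convex.
\end{proof}

\section{PDE and Growth Models in Reversible Environments}\label{S5}

To prove Theorem \ref{T3}, we have to verify hypothesis (d). For bounded flows, this follows from the waiting time estimate of Feldman \cite{Fel}, which builds on \cite{BIN}. The next lemma also covers unbounded flows. It combines the volume growth inequality used in those papers with a De Giorgi type iteration and compactness.

\begin{lemma}\label{L4}
Let $p>d+1$, and let $V_n$ be continuous vector fields on $\bbR\times\bbR^d$ that are locally Lipschitz in $x$, divergence-free, and converge weakly in $L^p_{\rm loc}$ to a constant $\bar V$. Let
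\[
\calC:=\{(t,x)\,|\,|x-t\bar V|<t\}.
\]
If $z_n\to z$ and $z_n'\to z'$ with $z'-z\in\calC$, then $z_n\too z_n'$ holds for the coefficients $(1,V_n)$ when $n$ is large.
\end{lemma}

\begin{proof}
After translations, we can assume that $z_n=z=0$. Let $u_n$ be the characteristic function of the $\sigma$-compact set $\{y\,|\,0\too y\}$. If $a(t,x)$ is a smooth vector field with $|a|\le1$, then $u_n$ is non-decreasing along the local flow of $(1,V_n+a)$. Since $V_n$ is divergence-free, this means that
\begin{equation}\label{transport}
\iint u_n\big(\varphi_t+V_n\cdot\nabla\varphi+\nabla\cdot(\varphi a)\big)\le0
\end{equation}
for all $0\le\varphi\in C_c^\infty$, with $\nabla$ acting in $x$ only. Taking the supremum over $a$ shows that $\nabla u_n$ is a locally finite measure, and
\begin{equation}\label{perim}
\iint\varphi|\nabla u_n|\le-\iint u_n(\varphi_t+V_n\cdot\nabla\varphi).
\end{equation}

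We first show that $u_n$ keeps some mass near the origin. Let $\beta:=1-\frac{d+1}p\in(0,1)$, and for $s\in(0,1]$ let
\[
Q_s:=\{|t|<s\ \&\ |x|<s^\beta\},\qquad w_n(s):=s^{-d-1}\iint_{Q_s}u_n.
\]
For $s\le\frac12$, take a cutoff $\varphi$ that equals $1$ on $Q_s$ and is supported in $Q_{2s}$, with $|\varphi_t|\le Cs^{-1}$ and $|\nabla\varphi|\le Cs^{-\beta}$. Here and below, $C$ is independent of $n$ and $s$. Apply \eqref{perim} to $\varphi$, and also to $\varphi$ multiplied by approximations of $1_{\{t>t_0\}}$. H\"older's inequality and the local $L^p$ bound on $V_n$ then give
\begin{align*}
\operatorname*{ess\,sup}_t\int u_n\varphi\,dx+\iint|\nabla(u_n\varphi)|&\le C\iint u_n\big(|\varphi_t|+(1+|V_n|)|\nabla\varphi|\big)\\
&\le Cs^d\big(w_n(2s)+w_n(2s)^{1-1/p}\big).
\end{align*}
The Sobolev and H\"older inequalities yield $\int f^{1+1/d}\le C(\int f)^{1/d}\int|\nabla f|$ for $0\le f\in BV(\bbR^d)$. Applying this to $f:=u_n\varphi$ and integrating in time, we obtain
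\[
w_n(s)\le C\big(w_n(2s)+w_n(2s)^{1-1/p}\big)^{1+1/d}.
\]
Since $(1-\frac1p)(1+\frac1d)>1$, there is $c_0>0$ independent of $n$ such that $w_n(2s)\le c_0$ implies $w_n(s)\le\frac12w_n(2s)$. However, straight paths from the origin with velocities within $\frac12$ of $V_n(0)$ are admissible for a short time, so $\liminf_{s\to0}w_n(s)>0$ for each $n$. It follows that
\begin{equation}\label{dens}
w_n(s)>c_0\qquad\text{for all $n$ and all $s\in(0,1]$.}
\end{equation}

Next, \eqref{perim} shows that $\nabla u_n$ and the non-negative measures $\partial_tu_n+\nabla\cdot(u_nV_n)$ are locally bounded, uniformly in $n$. So the mollifications of $u_n$ in $x$ on any fixed scale $\rho$ are bounded in $BV_{\rm loc}(\bbR^{1+d})$, and they differ from $u_n$ by $O(\rho)$ in $L^1_{\rm loc}$. Hence $\{u_n\}$ is precompact in $L^q_{\rm loc}$ for all $q<\infty$.

Let $u$ be any limit point, which is again a characteristic function. Passing to the limit in \eqref{transport} with constant $a$ gives $u_t+(\bar V+a)\cdot\nabla u\ge0$ whenever $|a|\le1$. Thus for each $y\in\calC$ we have $u(\cdot+y)\ge u$ almost everywhere. By Fubini's Theorem, almost every $y_0\in\{u=1\}$ has the property that $u=1$ almost everywhere on $y_0+\calC$. By \eqref{dens}, there are such $y_0$ arbitrarily close to the origin. We conclude that $u_n\to1$ in $L^1_{\rm loc}(\calC)$.

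The same argument for the fields $V_n(z_n'-\cdot)$ shows that the characteristic functions of $\{y\,|\,y\too z_n'\}$ converge to $1$ in $L^1_{\rm loc}(z'-\calC)$. Both cones contain a neighborhood of $\frac12z'$, so for all large $n$ there is $y$ with $0\too y\too z_n'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The restriction of $\too$ to $\bbZ\times\bbZ^d$ clearly satisfies (a) and (b). It satisfies (c) because the existence of an admissible path from $(t,x)$ to $(t',x')$ within a given compact set is a closed condition on the restriction of $(c,V)$ to $[t,t']\times\bbR^d$.

Let $\bar V:=\bbE[V(0,0)]$ and $K_0:=\lceil(1-|\bar V|)^{-1}\rceil$. By the ergodic theorem, almost surely $V(r\,\cdot)\to\bar V$ weakly in $L^p_{\rm loc}$ as $r\to\infty$. Since $c\ge1$, Lemma \ref{L4} and compactness show that for each $\delta>0$ there is $r_0=r_0(\delta,\omega)$ such that for all $r\ge r_0$ and all $z=(t,x)$ and $z'=(t',x')$ in $\bbR\times\bbR^d$ with $|z|,|z'|\le r$,
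\begin{equation}\label{cone}
t'-t\ge K_0|x'-x|+\delta r\quad\Longrightarrow\quad z\too z'.
\end{equation}
Let $\delta\le\frac14$ and $s\ge2\delta(|z|+r_0)+2K_0|y|$. Then \eqref{cone} with $r:=|z|+2s+r_0$ gives $z\too z+(s,y)$. So (d) holds with $K:=2K_0$, and Theorem \ref{T2} yields \eqref{shape}.

By \eqref{cone}, the claim \eqref{shape} extends from lattice points to all of $\bbR\times\bbR^d$. In this form it determines $\tau$ and is unaffected by real space-time shifts, so $\tau$ is deterministic. Let $\calS:=\{\tau\le1\}$, and let $\bar u(t,x)$ be the right side of \eqref{hom}. For $t>0$, this is the supremum of $u_0(y)$ over all $y$ with $\tau(x-y)\le t$.

If $u_0\ge0$ is continuous and vanishes at infinity, then $\bar u$ is continuous on $(0,\infty)\times\bbR^d$. Moreover, $u_0\le\delta$ outside of a bounded set. So for any compact subset of $(0,\infty)\times\bbR^d$ and any small $\delta>0$, we see from \eqref{control} and \eqref{shape} that
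\[
\bar u(t-\delta,x)-\delta\le u^\eps(t,x)\le\bar u(t+\delta,x)+\delta
\]
holds on this subset for all small $\eps$. This proves \eqref{hom}.

If $(c,V)$ is bounded, then so are the speeds of all admissible paths, and hence also $\calS$. Only points $y$ with $|x-y|\le Ct$ then occur in \eqref{control} and \eqref{hom}. The same argument therefore applies to any continuous $u_0$, and both $u^\eps$ and $\bar u$ are locally uniformly close to $u_0$ for small $t$.
\end{proof}

\begin{example}\label{E1}
Let $d\ge2$ and $c\equiv1$, and let $V$ be the centered Gaussian field with
\[
\bbE[V_i(t,x)V_j(0,0)]=\int_{\bbR^d}e^{-|k|^b|t|}\cos(k\cdot x)\Big(\delta_{ij}-\frac{k_ik_j}{|k|^2}\Big)\chi(|k|)|k|^{a-d}\,dk.
\]
Here $a>0$ and $b\ge0$ are arbitrary, and $\chi$ is smooth, non-increasing, compactly supported, and equal to $1$ near $0$. Such fields are common models of turbulent advection \cite{MajKra}. The field $V$ is continuous, smooth in $x$, divergence-free, and ergodic. It is also a reversible Markov (Ornstein-Uhlenbeck) process in $t$, without a spectral gap when $b>0$. So Theorem \ref{T3} applies. We claim that $\calS$ is bounded. By isotropy, it is then a ball, whose radius is the turbulent flame speed.

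To see this, write $V(t,x)=\sum_{j\ge0}2^{-ja/2}V^{(j)}(2^{-jb}t,2^{-j}x)$, where the $V^{(j)}$ are independent copies of the field defined with $\chi(|k|)-\chi(2|k|)$ in place of $\chi(|k|)$. Their covariance decays rapidly. So for any $q$ distinct unit lattice cubes $Q\subseteq\bbR^{1+d}$, the sum of the numbers $\sup_Q|V^{(j)}|$ is the supremum of a Gaussian family with variances $O(q)$, and it has mean $O(q)$. By Gaussian concentration, there is $\kappa>0$ such that for large $u$, all these numbers exceed $u$ with probability at most $e^{-4(d+1)\kappa u^2q}$.

Call a connected set of $n$ cubes that contains the origin an $n$-animal. Traversing a spanning tree shows that at most $(Cn/q)^{(d+1)q}$ sets of $q$ cubes are contained in some $n$-animal. Let $u_j:=A2^{ja/4}$ with $A$ large, and $q:=\lceil ne^{-\kappa u_j^2}\rceil$. The probability that some $n$-animal has $q$ cubes with $\sup_Q|V^{(j)}|>u_j$ is then at most $e^{-2(d+1)\kappa u_j^2q}$. The sum of these bounds over all $j$ and $n$ is less than $1$ for large $A$. So with positive probability, for each $j$, the fraction of such cubes in every animal is at most $e^{-\kappa u_j^2}$.

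Undoing the scalings, we see that on this event, the fraction of cubes in any animal on which $\sup_Q|V|>A':=\sum_jA2^{-ja/4}$ is at most $C\sum_j2^{j(b+d)}e^{-\kappa u_j^2}$. This is below $\frac123^{-d-1}$ for large $A$. Now let $|x|$ be large, and consider the $n$-animal of cubes met by the graph of an admissible path from $(0,0)$ to $(t,x)$. At least half of its cubes are neither equal nor adjacent to one of its cubes with $\sup_Q|V|>A'$. The path spends time at least $(A'+2)^{-1}$ in the union of each of these cubes with its neighbors. Hence $t\ge c'n\ge c''|x|$ for some constants $c',c''>0$. Since $\calS$ is deterministic, it is bounded.
\end{example}

\begin{example}\label{E2}
Consider time-dependent first passage percolation on $\bbZ^d$, as in \cite{ZZ1}. Let $\{\eta_t\}$ be a stationary, translation invariant, reversible particle system. Let the speed $\sigma_v(t)\in[0,1]$ of travel along the edge $v$ be a translation-covariant function of $\eta_t$, so that a traveler who enters $v$ at time $t$ leaves it at the first time $t'$ with $\int_t^{t'}\sigma_v=1$. Let $X^t(x,y)$ be the least time in which $y$ can be reached from $x$, starting at time $t$. We assume that the crossing time of each edge, when entered at time $0$, is integrable.

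Arrival times are non-decreasing functions of departure times, so
\[
\bbP[X^0(x,y')>2s]\le\bbP[X^0(x,y)>s]+\bbP[X^s(y,y')>s].
\]
All $X^0(x,y)$ are therefore integrable. Theorem \ref{T1} applies to $X^t(me,ne)$, and $\frac1nX^0(0,ne)$ converges almost surely and in $L^1$ for each $e\in\bbZ^d$. If the speeds are bounded away from $0$ and the system is space-time ergodic, then Theorem \ref{T2} also gives a deterministic asymptotic shape, with $(t,x)\too(t',x')$ meaning $X^t(x,x')\le t'-t$. This includes travel through a symmetric exclusion process, or through the stationary Glauber dynamics of the critical Ising model.
\end{example}

\begin{example}\label{E3}
Consider a PDE with a comparison principle, whose coefficients are space-time stationary ergodic and reflection positive. Fix a compactly supported function $u_0$, and let $u^{t,x}$ be the solution that equals $u_0(\cdot-x)$ at time $t$. In the spirit of \cite{ZZ1}, write $(t,x)\too(t',x')$ if $u^{t,x}(t',\cdot)\ge u_0(\cdot-x')$. Then (a)--(c) hold. If these solutions spread at some uniformly positive speed, then (d) holds with bounded $W$, and Theorem \ref{T2} gives a deterministic Wulff shape. This is the case for the KPP reaction-advection-diffusion equations in \cite{ZZ2}, whose uniform spreading estimates do not use mixing.
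\end{example}

\begin{example}\label{E4}
Let particles on $\bbZ^d$ move according to a symmetric nearest-neighbor zero-range process in equilibrium, and let an infection pass instantly between particles at the same site. Write $(t,x)\too(t',x')$ if an infection started at time $t$ at the occupied site nearest to $x$ is present at time $t'$ at the occupied site nearest to $x'$, with ties broken lexicographically. This relation satisfies (a)--(c). So Theorem \ref{T2} reduces the shape theorem for this model to the linear growth estimate (d), which we do not verify here. For independent walks, linear growth and the shape theorem are the subjects of the papers \cite{KS1} and \cite{KS2} of Kesten and Sidoravicius, respectively.
\end{example}

\end{document}
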